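\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\title[Heller lattices and tame Cohen-Macaulay type]{On Heller lattices and tame Cohen-Macaulay type: the case of non-reduced curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
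Let $R$ be a non-reduced Cohen-Macaulay curve singularity over an algebraically closed field of characteristic different from two. We determine when $R$ has tame Cohen-Macaulay type, and we show that $R$ is wild in all the other cases. This extends the criterion of Drozd and Greuel from reduced curves to arbitrary Cohen-Macaulay curves. Tameness is proved by using Heller lattices to compare $R$ with nearby reduced curves.
\end{abstract}
\maketitle

\section*{Introduction}

Deciding whether a category of modules is tame or wild is a basic problem in representation theory. Let $\kappa$ be an algebraically closed field, $\O=\kappa[[\epsilon]]$ and $\K=\kappa((\epsilon))$. By a curve singularity we mean a complete Cohen-Macaulay local $\kappa$-algebra $R$ of dimension one with residue field $\kappa$. A choice of parameter makes $R$ an $\O$-order, whose lattices are the maximal Cohen-Macaulay modules. If $R$ is reduced, that is, if $R\otimes\K$ is semisimple, the problem was solved by Drozd and Greuel \cite{DG1}: $R$ is tame when it birationally dominates a simple singularity or a singularity of type $T_{pq}$, and it is wild otherwise.

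Less is known when $R$ is not reduced. The singularities $A_\infty$ and $D_\infty$ have countable type \cite{BGS}, and Leuschke and Wiegand classified the curves of bounded type \cite{LW1}. Burban and Drozd proved that degenerate cusps are tame \cite{BD}, which implies in characteristic zero that the plane curves $v^2(u^2-v^q)=0$ and $u^2v^2=0$ are tame. Burban and Gnedin treated the space curves $xy=y^q-z^2=0$ and $xy=z^2=0$ \cite{BG}. Some wild examples occur among group rings \cite{D}. To our knowledge, the list of all tame non-reduced curves has not been determined.

Recall that a Heller lattice is a direct summand of the first syzygy of a module killed by $\epsilon$. Heller lattices were studied by Kawata \cite{K}. Ariki, Kase and Miyamoto \cite{AKM} used them for an order in a non-semisimple algebra, namely $\O[X]/(X^n)$. They work with the lattices that become projective over $\K$, produce such lattices by pulling back a syzygy sequence along an endomorphism, and show that indecomposability is detected modulo a power of $\epsilon$ without any semisimplicity assumption. Their purpose was to find the shape of Auslander-Reiten components. We use the same devices to compare two different orders.

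In this article, we determine the tame non-reduced curve singularities for $\operatorname{char}\kappa\ne2$. They are exactly the curves that birationally dominate $A_\infty$, $D_\infty$ or one of the plane curves above, and all the others are wild. The answer depends only on the reduced curve and the generic lengths of its branches. For tameness, we approximate a non-reduced plane curve by a reduced one modulo $\epsilon^{2N}$. A lattice $M$ over the former is not a module over the latter, but $M/\epsilon^NM$ is, and it reappears as a direct summand of the reduction of its Heller lattice. This argument applies to noncommutative orders as well. It does not use surface singularities, and it extends the tameness of the plane curves to odd characteristic. For wildness, we rescale a nilpotent element as in the lattices $L_r$ of \cite[Lem.1.4]{AKM}. This records a flag of any length, and we combine it with three explicit lattices to obtain the representations of a wild star.

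Our proof of tameness rests on the theorem of Drozd and Greuel for $T_{pq}$, and it does not give normal forms for the indecomposable lattices. We do not treat characteristic two.

\section{Preliminaries}

\subsection{Families of lattices}

In this section, $A$ is an $\O$-algebra which is free of finite rank over $\O$. It need not be commutative, and we assume nothing about $A\otimes\K$. An $A$-lattice is an $A$-module which is free of finite rank over $\O$. Indecomposable lattices have local endomorphism rings, so that the Krull-Schmidt theorem holds.

\begin{definition}
A \emph{one-parameter family} of $A$-lattices is a homomorphism of $\O$-algebras $A\to\Mat_r(\kappa[C][[\epsilon]])$, where $C$ is an affine variety of dimension at most one. Evaluation at a point of $C$ gives a lattice, which we call a \emph{fibre}. A set of lattices \emph{depends on at most one parameter} if there are finitely many one-parameter families such that every member of the set is isomorphic to a fibre of one of them.
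\end{definition}

For an $A$-lattice $L$ and $a\geq0$, let $\X(L,a)$ be the set of $A$-submodules $M$ with $\epsilon^aL\subseteq M\subseteq L$. It is a closed subvariety of the union of the Grassmannians of $L/\epsilon^aL$.

\begin{definition}
We say that $A$ is \emph{tame} if, for all $L$ and $a$, the indecomposable members of $\X(L,a)$ depend on at most one parameter. We say that $A$ is \emph{wild} if there is an exact $\kappa$-linear functor from finite dimensional modules over the free algebra on two generators to $A$-lattices which preserves indecomposability and sends non-isomorphic modules to non-isomorphic lattices.
\end{definition}

\begin{remark}
Orders of finite type count as tame. If $A$ is a reduced curve singularity with normalization $\overline A$, every lattice $M$ lies between $\overline AM$ and its multiple by the conductor. Thus, finitely many $\X(L,a)$ contain all lattices of a given rank up to isomorphism, and we recover the usual definition of tameness. In the non-reduced case we have to bound $a$ as well as the rank, because of the lattices $L_r$ in \cite[Lem.1.4]{AKM}.
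\end{remark}

\subsection{Reduction modulo powers of $\epsilon$}

The next lemma is a uniform version of \cite[Lem.1.24]{AKM}. Results of this kind go back to Maranda. See \cite{G} for arbitrary orders.

\begin{lemma}\label{reduction}
For each $\X(L,a)$, there is $N\geq1$ such that the following hold for all $M,M'\in\X(L,a)$.
\begin{itemize}
\item[(1)] $M\simeq M'$ if and only if $M/\epsilon^NM\simeq M'/\epsilon^NM'$.
\item[(2)] $M$ is indecomposable if and only if $M/\epsilon^NM$ is.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $b$ such that $\epsilon^b$ kills the torsion submodule of $\Ext^1_A(L,L)$, and let $N=b+2a+1$. Multiplication by $\epsilon^a$ on $M$ and on $M'$ factors through $L$. Hence $\epsilon^{N-1}$ kills the torsion submodule of $\Ext_A^1(M,M')$. Let
\[ \delta_n:\Hom_A(M,M'/\epsilon^nM')\longrightarrow\Ext^1_A(M,M') \]
be the connecting homomorphism. If $f:M\to M'/\epsilon^NM'$ has reduction $\overline f$ modulo $\epsilon$, then $\delta_N(f)$ is torsion and $\delta_1(\overline f)=\epsilon^{N-1}\delta_N(f)=0$. Thus, $f$ is congruent modulo $\epsilon$ to a homomorphism $\varphi:M\to M'$.

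If $f$ induces an isomorphism $M/\epsilon^NM\simeq M'/\epsilon^NM'$, then $\varphi$ is an isomorphism by Nakayama's lemma. Suppose that $M=M'$ is indecomposable and that $f$ induces an idempotent. As $\End_A(M)$ is local, $\varphi$ is invertible or nilpotent modulo $\epsilon$, so that the idempotent is $1$ or $0$. The converse implications are clear.
\end{proof}

The modules $M/\epsilon^NM$ form a vector bundle over $\X(L,a)$ with an action of $A$, and the same is true for the fibres of a one-parameter family. For such bundles, being indecomposable, being isomorphic and being a direct summand are constructible conditions, by Chevalley's theorem.

\begin{definition}
A constructible subset $Y\subseteq\X(L,a)$ is \emph{thin} if its members are indecomposable and each isomorphism class meets $Y$ in a finite set.
\end{definition}

\begin{lemma}\label{count}
Let $Y\subseteq\X(L,a)$ be thin and let $N$ be as in Lemma \ref{reduction}. Let $B$ be an $\O$-order with a given isomorphism $B/\epsilon^NB\simeq A/\epsilon^NA$. Suppose that there are finitely many one-parameter families of $B$-lattices such that, for each $M\in Y$, the module $M/\epsilon^NM$ is a direct summand of $Z/\epsilon^NZ$ for some fibre $Z$. Then $\dim Y\leq1$.
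\end{lemma}
\begin{proof}
Let $C$ be the disjoint union of the bases of the families, and write $Z_c$ for the fibre at $c\in C$. The set
\[ \Sigma=\{(M,c)\in Y\times C\mid M/\epsilon^NM\text{ is a direct summand of }Z_c/\epsilon^NZ_c\} \]
is constructible and maps onto $Y$. Each $Z_c/\epsilon^NZ_c$ has finitely many indecomposable direct summands up to isomorphism. By Lemma \ref{reduction} and the thinness of $Y$, the projection $\Sigma\to C$ has finite fibres. Hence $\dim Y\leq\dim\Sigma\leq1$.
\end{proof}

\begin{proposition}\label{criterion}
$A$ is tame if and only if every thin subset of every $\X(L,a)$ has dimension at most one.
\end{proposition}
\begin{proof}
If $A$ is tame, we apply Lemma \ref{count} with $B=A$. We prove the converse. By Lemma \ref{reduction}, the indecomposable members of $\X(L,a)$ form a constructible set, on which isomorphism is a constructible equivalence relation. By Lemma \ref{selection} in the appendix, there is a thin subset $Y$ which meets every class, and $\dim Y\leq1$ by assumption.

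Write $Y$ as a finite union of smooth affine locally closed subvarieties $C$. Over $C$, the preimage of the tautological subbundle of $(L/\epsilon^aL)\otimes_\kappa\kappa[C]$ is a projective $\kappa[C][[\epsilon]]$-module with an action of $A$. After subdividing further it is free, and it gives a one-parameter family whose fibres are the members of $C$.
\end{proof}

\begin{remark}\label{overring}
Let $A\to A'$ be a homomorphism of $\O$-orders which is surjective after tensoring with $\K$. Then the $A'$-lattices form a full subcategory of the $A$-lattices. By Proposition \ref{criterion}, if $A$ is tame then so is $A'$. The proposition also shows that tameness of a curve singularity does not depend on the parameter $\epsilon$, since each $\X(L,a)$ for one parameter is a closed subvariety of some $\X(L,a')$ for another.
\end{remark}

\subsection{Heller lattices}

We extend \cite[Def.1.11]{AKM} to modules killed by a power of $\epsilon$.

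\begin{definition}
A \emph{Heller lattice of type $(r,N)$} over an $\O$-order $B$ is an indecomposable direct summand of the kernel of an epimorphism from $B^{\oplus r}$ to a $B/\epsilon^NB$-module.
\end{definition}

Heller lattices become projective after tensoring with $\K$, and those of a fixed type have bounded rank. The splitting in the next lemma is the one which underlies the theory of weak liftings \cite{ADS} and Kawata's work \cite{K}. What we need is that $M$ itself does not have to be a $B$-module.

\begin{lemma}\label{Heller}
Suppose that $A/\epsilon^{2N}A\simeq B/\epsilon^{2N}B$ as $\O$-algebras, and let $M$ be an $A$-lattice of rank $r$. If $M/\epsilon^NM$ is indecomposable, then it is a direct summand of $Z'/\epsilon^NZ'$, for some Heller lattice $Z'$ of type $(r,N)$ over $B$.
\end{lemma}
\begin{proof}
We view $M/\epsilon^{2N}M$ as a $B$-module, and take an epimorphism $\pi:P=B^{\oplus r}\to M/\epsilon^{2N}M$. Let $Z=\pi^{-1}(\epsilon^NM/\epsilon^{2N}M)$, so that $P/Z\simeq M/\epsilon^NM$. We have homomorphisms
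\[ P/Z\xrightarrow{\ \sigma\ }Z/\epsilon^NZ\xrightarrow{\ \rho\ }\epsilon^NM/\epsilon^{2N}M, \]
where $\sigma$ is multiplication by $\epsilon^N$ and $\rho$ is induced by $\pi$. The composite is the map $M/\epsilon^NM\to\epsilon^NM/\epsilon^{2N}M$ given by $\epsilon^N$. It is bijective because $M$ is free over $\O$. Thus, $M/\epsilon^NM$ is a direct summand of $Z/\epsilon^NZ$, and the Krull-Schmidt theorem gives the result.
\end{proof}

\begin{remark}
If $B=A$ and $\pi$ comes from an epimorphism $P\to M$, then $Z$ is the pullback of $P\to M$ along $\varphi=\epsilon^N\in\End_A(M)$. This is the diagram of \cite[Prop.1.15]{AKM}, where $\varphi$ is instead chosen so as to give an almost split sequence.
\end{remark}

\begin{theorem}\label{limit}
Suppose that, for every $n$, there is an $\O$-order $B$ such that
\begin{itemize}
\item[(i)] $B/\epsilon^nB\simeq A/\epsilon^nA$ as $\O$-algebras,
\item[(ii)] the Heller lattices over $B$ of each fixed type depend on at most one parameter.
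\end{itemize}
Then $A$ is tame.
\end{theorem}
\begin{proof}
Let $Y\subseteq\X(L,a)$ be thin, $r$ the rank of $L$, and $N$ as in Lemma \ref{reduction}. We choose $B$ for $n=2N$. By Lemma \ref{Heller}, finitely many families which cover the Heller lattices of type $(r,N)$ satisfy the assumption of Lemma \ref{count}. Hence $\dim Y\leq1$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{remark}
The semicontinuity theorem of \cite{DG2} carries tameness from the special member of a family of reduced curves to the nearby members. Theorem \ref{limit} goes in the other direction, from the approximations to their limit.
\end{remark}

\subsection{A category of flags}

Let $\F$ be the category whose objects are finite dimensional $\kappa$-vector spaces $V$ together with subspaces
\[ V=U\oplus W,\qquad W^0\subseteq W,\qquad V_1\subseteq V_2\subseteq\cdots\subseteq V_7\subseteq V_8=V. \]
Morphisms are linear maps which preserve all these subspaces. A sequence in $\F$ is exact if it is exact on each of them. The next lemma is a standard consequence of the wildness of the star with arms of lengths $1$, $2$ and $6$. We prove it in the appendix.

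\begin{lemma}\label{star}
There is a fully faithful exact $\kappa$-linear functor $F$ from finite dimensional modules over the free algebra on two generators to $\F$ with the following properties.
\begin{itemize}
\item[(1)] The dimensions of the subspaces in $F(E)$ are fixed multiples of $\dim E$.
\item[(2)] Let $E_z$, for $z\in\kappa^2$, be the one dimensional modules. For $z$ in a dense open set, we may present $F(E_z)$ so that $V,U,W,W^0$ are constant and the flag $(V_j)$ depends regularly on $z$.
\end{itemize}
\end{lemma}

\section{The case of non-reduced curve singularities}

From now on, $\operatorname{char}\kappa\ne2$ and $(R,\m)$ is a non-reduced curve singularity.

\subsection{Branches}

Let $Q=Q_1\times\cdots\times Q_n$ be the decomposition of the total quotient ring of $R$ into local rings. We call the indices $i$ the \emph{branches} of $R$. The residue field of $Q_i$ is $\kappa((s_i))$, and we write $z|_i\in\kappa[[s_i]]$ for the image of $z\in R$. Let $\ell_i$ be the length of $Q_i$, and $m_i$ the least order of $z|_i$ for $z\in\m$. The branch is \emph{non-reduced} if $\ell_i\geq2$, and \emph{smooth} if $m_i=1$.

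We choose $\epsilon\in\m$ such that $\epsilon|_i$ has order $m_i$ for all $i$. Then $R$ is an $\O$-order whose rank is the multiplicity
\[ e=\sum_{i=1}^n\ell_im_i. \]
For a smooth branch we take $s_i=\epsilon|_i$, and identify $\kappa[[s_i]]$ with $\O$. Let $\lambda_i(z)$ be the constant term of $z|_i/\epsilon|_i$, for $z\in\m$. Two branches are \emph{tangent} if $\lambda_i=\lambda_j$. The \emph{contact order} of two smooth branches is the least order of $z|_i-z|_j$, for $z\in\m$. We consider the following conditions.
\begin{itemize}
\item[(C1)] Every non-reduced branch has $\ell_i=2$ and $m_i=1$.
\item[(C2)] $e\leq4$.
\item[(C3)] If $e=3$, the two branches have contact order at most $2$.
\item[(C4)] If $e=4$, no non-reduced branch is tangent to another branch.
\end{itemize}
In (C3) and (C4) we presuppose (C1). Then $e=3$ means that there are exactly two branches, both smooth.

\subsection{Plane curves}

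We say that $R$ \emph{birationally dominates} $T$ if $T$ is isomorphic to a subring of $R$ over which $R$ is finite and which has the same total quotient ring. The relevant rings are $T=\kappa[[u,v]]/(f)$, where $f$ is one of
\begin{equation}\label{list}
v^2,\qquad uv^2,\qquad v^2(u^2-v^q)\ \ (q\geq1),\qquad u^2v^2.\tag{$\dagger$}
\end{equation}

\begin{proposition}\label{projection}
If $R$ satisfies {\rm(C1)--(C4)}, then $R$ birationally dominates $\kappa[[u,v]]/(f)$, for some $f$ in \eqref{list}.
\end{proposition}
\begin{proof}
Let the branch $1$ be non-reduced. Each $Q_i$ is $\K$, $\K(\sqrt\epsilon)$ or $\K[x]/(x^2)$. As $\K$ is infinite, the $\K$-algebra $Q$ is generated by one element. We choose $b\in\m$ such that
\begin{itemize}
\item[(i)] $b$ generates $Q$ over $\K$,
\item[(ii)] if $e=3$, the order of $b|_1-b|_2$ is the contact order,
\item[(iii)] if $e=4$, then $\lambda_j(b)\ne\lambda_1(b)$ for all $j\ne1$.
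\end{itemize}
This is possible. Indeed, on a finite dimensional subspace which generates $\m$ over $\O$, each condition is implied by the non-vanishing of nonzero polynomial functions. For (i) we use the determinant of $1,b,\dots,b^{e-1}$, and for (iii) we use (C4).

Then $R$ birationally dominates $\O[b]=\kappa[[\epsilon,y]]/(\chi)$, where $\chi(y)$ is the characteristic polynomial of $b$ on $Q$. Setting $v=y-b|_1$, we have $\chi=v^2g$ with $g\in\O[v]$ monic of degree $e-2$. If $e=2$, we are done.

If $e=3$, then $g=v-h$, where $h\in\O$ has order $1$ or $2$ by (ii) and (C3). In the first case we take $u=g$ and obtain $uv^2$. In the second case we take $u=\sqrt h$ and obtain $v^2(u^2-v)$ up to sign.

If $e=4$, both roots of $g$ have the same valuation as $\epsilon$, by (iii). Thus, $g\in(\epsilon,v)^2$ and $g(\epsilon,0)$ has order $2$. We apply the Weierstrass preparation theorem with respect to $\epsilon$ and complete the square. Up to a unit, $g=u^2-h(v)$, where $u,v$ are coordinates and $h$ is zero or has order $q\geq2$. After multiplying $u$ by a unit, we obtain $u^2v^2$ or $v^2(u^2-v^q)$.
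\end{proof}

We use the following known results. The simple curve singularities of types $A$ and $D$ have finite type \cite[Chap.4]{LW2}. The singularities
\[ T_{p+2,q+2}:\quad\kappa[[u,v]]/\big((v^2-u^p)(u^2-v^q)\big)\qquad(p\geq5,\ q\geq1) \]
are tame \cite{DG1}. That is, their indecomposable lattices of each rank depend on at most one parameter.

\begin{proposition}\label{plane}
For each $f$ in \eqref{list}, the ring $T=\kappa[[u,v]]/(f)$ is tame.
\end{proposition}
\begin{proof}
For $p\geq5$, define $f_p$ by replacing the factor $v^2$ of $f$ with $v^2-u^p$. If $f=u^2v^2$, we also replace $u^2$ with $u^2-v^p$. Then $B_p=\kappa[[u,v]]/(f_p)$ is of type $A_{p-1}$, $D_{p+2}$, $T_{p+2,q+2}$ or $T_{p+2,p+2}$.

Let $\epsilon\in(u,v)$ be a parameter of $T$, and let $n$ be given. We choose $p$ such that $(u,v)^{p-1}\subseteq(f,\epsilon^n)$. Since $f-f_p\in(u,v)^p$, Nakayama's lemma gives $(f_p,\epsilon^n)=(f,\epsilon^n)$. Hence $B_p$ is an $\O$-order with $B_p/\epsilon^nB_p=T/\epsilon^nT$. Its Heller lattices of a fixed type have bounded rank, so that they depend on at most one parameter. Now Theorem \ref{limit} applies.
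\end{proof}

\subsection{Lattices attached to flags}

A \emph{graded curve} is a finitely generated commutative $\Z_{\geq0}$-graded $\kappa$-algebra $\Gamma$ which is Cohen-Macaulay of dimension one and has $\Gamma_0=\kappa$. A \emph{graded lattice} is a finitely generated graded module without nonzero submodules of finite length. Homomorphisms of graded lattices have degree zero. We call $\Gamma$ a \emph{model} of $R$ if there is a finite homomorphism from $R$ to the completion $\widehat\Gamma$ which is surjective on total quotient rings. Then the $\widehat\Gamma$-lattices form a full subcategory of the $R$-lattices.

We recall the following from \cite{AR}, \cite[Chap.15]{Y}. The completion of an indecomposable graded lattice is indecomposable, and two indecomposable graded lattices have isomorphic completions only if they are isomorphic up to a shift of degrees. The reduction to stars and posets that follows is in the tradition of \cite{D} and \cite{DG1}.

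Let $s$ be a variable of positive degree. For a flag $G=(G_1\subseteq\cdots\subseteq G_h=V)$ and $c\in\Z$, we define
\[ H(G,c)=\sum_{j=1}^hs^{j-c}\kappa[s]\otimes G_j\subseteq\kappa[s,s^{-1}]\otimes V. \]
It lies between $s^{h-c}\kappa[s]\otimes V$ and $s^{1-c}\kappa[s]\otimes V$. A linear map $V\to V'$ sends $H(G,c)$ into $H(G',c)$ if and only if it sends each $G_j$ into $G'_j$.

Let $\Lambda$ be a graded curve with a graded homomorphism $\Lambda\to\kappa[s]$ whose image has fraction field $\kappa(s)$. We consider graded $\Lambda$-lattices $L$ such that $L\otimes_\Lambda\kappa[s,s^{-1}]\simeq\kappa[s,s^{-1}]$ as graded modules. We write $L\preceq L'$ if some homomorphism $L\to L'$ is nonzero after tensoring with $\kappa[s,s^{-1}]$. This relation is transitive.

\begin{definition}
Three such lattices form a \emph{wild triple} if
\[ L_2\preceq L_3,\qquad L_3\not\preceq L_2,\qquad L_1\not\preceq L_3,\qquad L_2\not\preceq L_1. \]
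By transitivity, we also have $L_1\not\preceq L_2$ and $L_3\not\preceq L_1$.
\end{definition}

\begin{proposition}\label{wild}
Suppose that $R$ has one of the following models.
\begin{itemize}
\item[(1)] $\Gamma=\kappa[s]\oplus\kappa[s]x\oplus\kappa[s]y$, where $xy=y^2=0$ and $x^2$ is $0$ or $y$. The degrees of $s,x,y$ are $1,1,2$.
\item[(2)] $\Gamma=\Lambda\oplus\kappa[s]x$, where $x^2=0$, $\deg x=1$, and $\Lambda$ has a wild triple.
\end{itemize}
Then $R$ is wild, and it is not tame.
\end{proposition}
\begin{proof}
We first construct an exact functor $M$ from $\F$ to graded $\Gamma$-lattices such that every homomorphism $f:M(V)\to M(V')$ induces a morphism $f_0:V\to V'$ in $\F$. The rule $f\mapsto f_0$ will be a functor, and $f_0=0$ will imply $f=0$ for idempotent $f$.

(1) We define
\[ M(V)=H(U\subseteq V,0)\oplus H(W^0\subseteq W\subseteq V,2)x\oplus H((V_j),9)y. \]
Each of the three $\kappa[s]$-lattices is contained in the next one, so that $M(V)$ is a $\Gamma$-submodule of $\Gamma[s^{-1}]\otimes V$. A homomorphism $f$ is given by a matrix $f_0+f_1x+f_2y$ over $\Gamma[s^{-1}]$, and $f_0$ has entries in $\kappa$ because $f$ has degree zero. Consider the filtration of $M(V)$ induced by the ideals $(y)\subseteq(x,y)$ of $\Gamma[s^{-1}]$. Its subquotients are the three lattices, and $f$ acts on each of them by $f_0$. Hence $f_0$ is a morphism in $\F$. If $f_0=0$, then $f$ is nilpotent.

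(2) Each $L_i$ has exactly one indecomposable direct summand which survives tensoring with $\kappa[s,s^{-1}]$. These summands form a wild triple, so that we may assume that the $L_i$ are indecomposable. We fix a homomorphism $L_2\to L_3$ and identifications $L_i\otimes_\Lambda\kappa[s,s^{-1}]=\kappa[s,s^{-1}]$ under which it induces the identity. Let $P(V)$ be the direct sum of $L_1\otimes U$ and the pushout of
\[ L_3\otimes W^0\longleftarrow L_2\otimes W^0\longrightarrow L_2\otimes W. \]
This is an exact functor of $V$. If $W=W^1\oplus W^0$, then
\[ P(V)\simeq(L_1\otimes U)\oplus(L_2\otimes W^1)\oplus(L_3\otimes W^0). \]
We have a natural map $\phi:P(V)\to P(V)\otimes_\Lambda\kappa[s,s^{-1}]=\kappa[s,s^{-1}]\otimes V$. Choose $c$, independently of $V$, such that the image of $\phi$ is contained in $H=H((V_j),c)$. We define $M(V)=P(V)\oplus Hx$, where $\Gamma$ acts by
\[ (\lambda+dx)(p+hx)=\lambda p+(\lambda h+d\phi(p))x\qquad(\lambda\in\Lambda,\ d\in\kappa[s]). \]

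The submodule $Hx$ is the preimage of the largest finite length submodule of $M(V)/(\kappa[s]x)M(V)$. Thus, a homomorphism $f:M(V)\to M(V')$ induces $f_P:P(V)\to P(V')$ and $f_H:H\to H'$, and $f_H\phi=\phi f_P$. After tensoring with $\kappa[s,s^{-1}]$, the map $f_P$ becomes a linear map $f_0:V\to V'$, and $f_H$ is the restriction of $1\otimes f_0$. Hence $f_0$ preserves the flag $(V_j)$. By the definition of a wild triple, it also preserves $U$, $W$ and $W^0$.

Suppose that $f$ is idempotent and $f_0=0$. Then $f_H=0$. The image of $f_P$ is a direct sum of copies of the $L_i$ which vanishes after tensoring with $\kappa[s,s^{-1}]$. Hence $f_P=0$, and $f=f^2=0$.

We now treat both cases together. The properties of $f\mapsto f_0$ show that $M$ preserves indecomposability, and that $M(V)\simeq M(V')$ implies $V\simeq V'$. Let $\Phi(E)$ be the completion of $M(F(E))$, where $F$ is as in Lemma \ref{star}. Then $\Phi$ is exact and preserves indecomposability. The Hilbert series of $M(F(E))$ is $\dim E$ times a fixed series. Therefore, no nonzero shift can occur in an isomorphism between two of these graded lattices, and $\Phi(E)\simeq\Phi(E')$ implies $E\simeq E'$ for indecomposable $E$ and $E'$. The same follows for all modules by the Krull-Schmidt theorem. Thus, $R$ is wild.

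Finally, we use Lemma \ref{star}(2). Only the last summand of $M(F(E_z))$ depends on $z$, and it varies regularly between two fixed lattices. Thus, $z\mapsto\Phi(E_z)$ is a morphism from a dense open subset of $\kappa^2$ to some $\X(L,a)$. Its values are indecomposable and pairwise non-isomorphic, so that its image is a thin set of dimension two. By Proposition \ref{criterion}, $R$ is not tame.
\end{proof}

\subsection{Construction of wild triples}

\begin{proposition}\label{models}
If one of {\rm(C1)--(C4)} fails, then $R$ has a model as in Proposition \ref{wild}.
\end{proposition}
\begin{proof}
We distinguish five cases, in each of which the branch $1$ is non-reduced.
\begin{itemize}
\item[(case a)] $m_1=1$ and $\ell_1\geq3$.
\item[(case b)] $m_1\geq2$.
\item[(case c)] (C1) holds, $e=3$, and the contact order is at least $3$.
\item[(case d)] (C1) holds, $e=4$, and the branches $1$ and $2$ are tangent.
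\item[(case e)] (C1) holds and $e\geq5$.
\end{itemize}

In (case a), a quotient of $Q_1$ of length three has the form $\K\oplus\K x\oplus\K y$, where $xy=y^2=0$ and $x^2$ is $0$ or $y$. We replace $x$ and $y$ with $\epsilon^{-a}x$ and $\epsilon^{-2a}y$, for large $a$. Then the image of $R$ lies in $\O\oplus\O x\oplus\O y$, and we obtain a model of the first kind.

In (case b), let $\overline Q$ be a quotient of $Q_1$ of length two, $\overline R$ the image of $R$, and $s\in\overline Q$ a lift of $s_1$. The element $s$ is integral over $\overline R$. Hence $\overline R[s]$ is a complete local ring, finite over $\kappa[[s]]$, and $\overline Q=\kappa((s))\oplus\kappa((s))x$ with $x^2=0$. After dividing $x$ by a power of $s$, we have
\[ \overline R\subseteq\kappa[[s^2,s^3]]\oplus\kappa[[s]]x. \]
We take $\Lambda=\kappa[s^2,s^3]$ and
\[ L_1=\Lambda,\qquad L_2=s\Lambda,\qquad L_3=s\kappa[s]. \]
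Homomorphisms between them are scalars, so that $\preceq$ is inclusion. We have $L_2\subseteq L_3$, while $s^2\notin L_2$, $1\notin L_3$ and $s\notin L_1$. Thus, they form a wild triple.

In the remaining cases $Q_1=\K\oplus\K x$ with $x^2=0$. Let $Q'=Q_2\times\cdots\times Q_n$, and let $R^\flat$ be the image of $R$ in $\K\times Q'$. Suppose that $\widehat\Lambda\subseteq\K\times Q'$ is an order which contains $R^\flat$. After dividing $x$ by a power of $\epsilon$, we have $R\subseteq\widehat\Lambda\oplus\O x$. Thus, it suffices to find such a graded curve $\Lambda$ with a wild triple, where $\Lambda\to\kappa[s]$ is the projection to the branch $1$. We will use the fact that a homomorphism of lattices is linear over the total quotient ring. In particular, it acts separately on each branch.

In (case c), we take $\deg\epsilon=1$ and
\[ \Lambda=\{(f,g)\in\kappa[\epsilon]\times\kappa[\epsilon]\mid f\equiv g\bmod\epsilon^3\}, \]
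\[ L_1=\Lambda,\qquad L_2=\epsilon^2\kappa[\epsilon]\times0,\qquad L_3=\epsilon\kappa[\epsilon]\times0. \]
We have $L_2\subseteq L_3$. On the other hand, $(\epsilon,0)\notin L_2$, $(1,0)\notin L_3$ and $(\epsilon^2,0)\notin L_1$. Thus, they form a wild triple.

In (case d), we have $Q'=\K\oplus\K\eta$, where $\eta$ is chosen as follows.
\begin{itemize}
\item If there are three branches, $\eta$ is the idempotent of the branch $3$.
\item If $m_2=2$, then $\eta^2=\epsilon$.
\item If $\ell_2=2$, then $\eta^2=0$, and $\eta$ is scaled so that the image of $R$ in $Q'$ lies in $\O\oplus\O\epsilon\eta$.
\end{itemize}
Let $\deg\epsilon=2$. Let $\deg\eta=1$ in the second case, and $\deg\eta=0$ in the other two. We define
\[ L(i,j)=\{(f,\,g+h\epsilon^j\eta)\mid f,g,h\in\kappa[\epsilon],\ f\equiv g\bmod\epsilon^i\}. \]
Since $\eta^2\in\{\eta,\epsilon,0\}$, the set $\Lambda=L(2,1)$ is a graded curve. For $z\in\m$, the equality $\lambda_1=\lambda_2$ shows that the image of $z-\lambda_1(z)\epsilon$ lies in $\epsilon^2\O\times(\epsilon^2\O\oplus\O\epsilon\eta)$. Hence $R^\flat\subseteq\widehat\Lambda$. We take the $\Lambda$-lattices
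\[ L_1=L(2,0),\qquad L_2=\epsilon\kappa[\epsilon]\times0,\qquad L_3=L(1,1). \]
We have $L_2\subseteq L_3$. As $(1,0)\notin L_2$ and $(\epsilon,0)\notin L_1$, we have $L_3\not\preceq L_2$ and $L_2\not\preceq L_1$. The degree zero part of $L_3$ is $\kappa(1,1)$, so that every homomorphism $L_1\to L_3$ is multiplication by a scalar. The scalar is zero because $(0,\eta)\in L_1\setminus L_3$. Thus, they form a wild triple.

In (case e), let $D_i=\kappa[s_i]$ if $i=1$ or $\ell_i=1$. For the other branches, let $D_i=\kappa[s_i]\oplus\kappa[s_i]x_i$ with $x_i^2=0$. We set $\deg s_i=1$, $\deg x_i=0$ and
\[ \Lambda=\kappa+\prod_{i=1}^ns_i^{m_i}D_i. \]
After rescaling the $x_i$, we have $R^\flat\subseteq\widehat\Lambda$. Note that $\sum_{i\geq2}\ell_im_i\geq3$.

Suppose first that $n\geq3$. We may number the branches so that $\sum_{i\geq3}\ell_im_i\geq2$. Let $L_1$ be the image of $\Lambda$ in $D_1\times D_2$, let $L_2$ be its image in $D_1\times\prod_{i\geq3}D_i$, and let
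\[ L_3=\kappa+(s_1\kappa[s_1]\times s_3\kappa[s_3]). \]
The projection $\pi:L_2\to L_3$ gives $L_2\preceq L_3$. All three lattices have degree zero part $\kappa\cdot1$, and $L_1$ has only the branch $1$ in common with $L_2$ or $L_3$. Hence homomorphisms $L_1\to L_3$ and $L_2\to L_1$ send $1$ to $0$, and they vanish. If $L_3\preceq L_2$, there is a homomorphism $L_3\to L_2$ with $1\mapsto1$, and it is inverse to $\pi$. However, $\pi$ is bijective only if $n=3$ and $\ell_3=m_3=1$, which we have excluded. Thus, they form a wild triple.

Suppose next that $n=2$. By (C1), the branch $2$ is reduced and $m=m_2\geq3$. We consider the sets of integers
\begin{gather*}
S_1=\{0,1\}\cup\Z_{\geq m},\qquad S_2=\{0,2\}\cup\Z_{\geq m},\\
S_3=\{-1,0,2\}\cup\Z_{\geq m-1}.
\end{gather*}
Let $L_i$ consist of the pairs $(f,g)$, where $f\in\kappa[s_1]$, $g$ is a linear combination of $s_2^j$ for $j\in S_i$, and $f$ and $g$ have the same coefficient in degree zero. These are $\Lambda$-lattices. Their degree zero parts are $\kappa(1,1)$, so that homomorphisms between them are scalars, and $L_i\preceq L_j$ if and only if $S_i\subseteq S_j$. We have $S_2\subseteq S_3$, while $-1\notin S_2$, $1\notin S_3$ and $2\notin S_1$. Thus, they form a wild triple.
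\end{proof}

\section{Main result}

We are now ready to state and prove the classification.

\begin{theorem}\label{main}
Let $\kappa$ be an algebraically closed field of characteristic different from two, and let $R$ be a non-reduced Cohen-Macaulay curve singularity over $\kappa$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $R$ is tame.
\item[(b)] Every non-reduced branch of $R$ is smooth of generic length two, and one of the following holds.
\begin{itemize}
\item[(i)] $R$ has multiplicity two.
\item[(ii)] $R$ has multiplicity three, and its two branches have contact order at most two.
\item[(iii)] $R$ has multiplicity four, and no non-reduced branch is tangent to another branch.
\end{itemize}
\item[(c)] $R$ birationally dominates $\kappa[[u,v]]/(f)$, where $f$ is $v^2$, $uv^2$, $u^2v^2$ or $v^2(u^2-v^q)$ with $q\geq1$.
\end{itemize}
If these conditions do not hold, then $R$ is wild.
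\end{theorem}
\begin{proof}
The condition (b) is the conjunction of (C1)--(C4). It implies (c) by Proposition \ref{projection}, and (c) implies (a) by Proposition \ref{plane} and Remark \ref{overring}. If (b) does not hold, Propositions \ref{models} and \ref{wild} show that $R$ is wild and is not tame.
\end{proof}

Together with \cite{DG1}, the theorem gives the representation type of every Cohen-Macaulay curve singularity over $\kappa$. The condition (b) involves only the reduced curve and the lengths $\ell_i$. In particular, the way in which the nilpotent elements are attached to the reduced curve has no effect on tameness.

Our wild families need not consist of lattices which are projective over $R\otimes\K$. Nevertheless, one cannot recover tameness by restricting to such lattices.

\begin{corollary}
If $R$ does not satisfy the conditions of Theorem \ref{main}, then the Heller lattices over $R$ of some fixed type do not depend on at most one parameter. This applies to $\O[X]/(X^n)$, for all $n\geq3$.
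\end{corollary}
\begin{proof}
Otherwise, Theorem \ref{limit} with $B=A=R$ would imply that $R$ is tame. The ring $\O[X]/(X^n)$ has one branch, of generic length $n$.
\end{proof}

\section{Appendix}

Here we prove the two standard facts used in the first section. The first proof is the usual argument for weak elimination of imaginaries in algebraically closed fields.

\begin{lemma}\label{selection}
Let $Y$ be a constructible subset of a variety, with a constructible equivalence relation. Then there is a constructible subset of $Y$ which meets every class in a nonempty finite set.
\end{lemma}
\begin{proof}
After cutting the variety into affine pieces, we may assume that $Y\subseteq\kappa^n$. For $y\in Y$, let $S(y)\subseteq\kappa$ be the set of first coordinates of the points equivalent to $y$. These sets are the fibres of a constructible subset of $Y\times\kappa$. Hence there is $h$ such that, for each $y$, either $S(y)$ or its complement has at most $h$ elements. Fix $I\subseteq\kappa$ with $h+1$ elements. We keep $y$ if $S(y)$ has at most $h$ elements or if the first coordinate of $y$ lies in $I$. The points that we keep form a constructible set which meets every class, and the first coordinate takes finitely many values on each class in it. We repeat the procedure for the other coordinates.
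\end{proof}

\begin{proof}[Proof of Lemma \ref{star}]
We consider representations
\[ V_1\to V_2\to\cdots\to V_7,\qquad V_7\to U,\qquad V_7\to W\to W'' \]
of the star with centre $V_7$ and arms of lengths $6$, $1$ and $2$. Setting $W^0=\operatorname{Ker}(W\to W'')$, we identify $\F$ with the full subcategory defined by the following conditions.
\begin{itemize}
\item[(i)] The maps $V_j\to V_{j+1}$ are injective, for $j\leq6$.
\item[(ii)] $V_7\to U\oplus W$ is injective.
\item[(iii)] $W\to W''$ is surjective.
\end{itemize}
If (i) fails, an interval module on the long arm which vanishes at $V_7$ splits off. If (i) holds and (ii) fails, we choose a basis of $V_7$ compatible with both the flag and the kernel, and a basis vector in the kernel splits off an interval module. If (iii) fails, the simple module at $W''$ splits off. None of these direct summands has self-extensions.

The star is neither Dynkin nor Euclidean. Hence its path algebra is strictly wild \cite[Chap.XVIII, XIX]{SS}: there is a fully faithful exact functor $F$ from finite dimensional modules over the free algebra on two generators to its representations, given by tensoring with a bimodule which is free of finite rank over the free algebra at each vertex. Every nonzero finite dimensional module $E$ over the free algebra has a non-split self-extension. Since $F$ is fully faithful and exact, so does $F(E)$. Thus, $F(E)$ lies in $\F$ when $E$ is indecomposable, and hence for all $E$.

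The property (1) is clear from the form of $F$. The maps in $F(E_z)$ are polynomial in $z$. As $W\to W''$ is surjective for all $z$, its kernel becomes constant after a regular change of basis over a dense open set. This proves (2).
\end{proof}

\end{document}
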